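\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Uniqueness of plane Navier--Stokes flows]{On uniqueness of plane stationary Navier--Stokes flows with nonzero velocity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 76D03, 76D05}
\keywords{Stationary Navier--Stokes equation, plane exterior domain, finite Dirichlet integral, uniqueness, nonuniqueness}

\begin{abstract}
We decide whether small data determine a unique stationary Navier--Stokes flow with finite Dirichlet integral and limit $u_\infty\neq0$, in the plane or in a plane exterior domain. The answer depends on the norm in which the force is small. Uniqueness holds if the force is small in $L^1$ relative to $|u_\infty|$ and the boundary velocity satisfies a condition of Finn--Smith type. No symmetry, support or zero-flux condition is imposed, and the solutions are not assumed to be small or to satisfy an energy inequality. In contrast, for every $q>1$ there are smooth forces, arbitrarily small in $L^q\cap L^\infty$, which generate infinitely many such flows.
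\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be either $\R^2$ or a plane exterior domain with $C^2$-boundary, and consider the problem
\begin{equation}\label{NS}
\left\{
\begin{alignedat}{2}
-\Delta u+u\cdot\nabla u+\nabla p&=f&\quad&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u&=u_*&&\text{on }\partial\Omega,\\
u(x)&\to u_\infty=\lambda e_1&&\text{as }|x|\to\infty.
\end{alignedat}
\right.
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$. The data are the force $f$, the boundary velocity $u_*$ and the speed $\lambda>0$. Since the work of Leray \cite{Le}, the natural solutions of \eqref{NS} have been those with $\nabla u\in L^2(\Omega)$, called $D$-solutions. We ask whether small data admit only one of them.

In a bounded domain such a statement follows at once from the energy estimate. In our setting the Dirichlet integral controls no Lebesgue norm of $u-u_\infty$. Hence the energy estimate bounds neither the work done by the force nor the convective term in the equation for the difference of two solutions. For this reason uniqueness of plane $D$-solutions has been a long-standing question, see \cite[Chapter XII]{G} and \cite{KR1}.

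Finn and Smith \cite{FS} constructed solutions for small data by perturbing the Oseen system. Galdi \cite[Chapter XII]{G} developed the corresponding theory for forces which are small in $L^q$, with $q>1$ close to $1$. These methods give uniqueness among \emph{small} solutions. A recent perturbative theory in the whole plane can be found in \cite{W}. The behavior of an arbitrary $D$-solution at infinity was studied in \cite{GW,A,S,KPR}. Korobkov and Ren \cite{KR1} proved uniqueness among \emph{all} $D$-solutions when $u_*=0$, $f=0$ and $\lambda$ is small. Guillod, Korobkov and Ren \cite{GKR} proved it for $\Omega=\R^2$ and a compactly supported force which is small in $H^{-1}$, with a threshold depending on the size of the support. As far as we know, the question has remained open for general small data, in particular for those of the $L^q$ theory.

In this paper we answer it. We prove that there is exactly one $D$-solution if
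\[
\frac{\|u_*-u_\infty\|_{H^{1/2}(\partial\Omega)}}{\log(2+1/\lambda)}+\|f\|_{L^1(\Omega)}\le\delta\lambda .
\]
The force may be arbitrarily concentrated or spread out, and $u_*$ may carry a flux. We also show that the bound on the force is optimal up to the value of $\delta$, and that no $L^q$ norm with $q>1$ can replace the $L^1$ norm. Thus the small solutions of the $L^q$ theory are in general not the only $D$-solutions. Our results do not address large data or the case $u_\infty=0$.

The main tool is a bound for $|u-u_\infty|$ which is linear in $\|\nabla u\|_{L^2}+\|f\|_{L^{6/5}}$. For $f=0$, bounds of this kind are the basic velocity estimates of \cite{GKR,KR2}, obtained from the level sets of the Bernoulli pressure. A force destroys the maximum principle for that quantity, so we argue differently. We average the Bernoulli pressure across a stream tube and transport the average from radius $r$ to radius $r^{3/2}$. These steps are so long that the errors are summable. For nonuniqueness we use the fact that a vortex dipole of size $R$ can be held at rest in the stream by a force whose $L^q$ norm is of order $R^{2/q-2}$.

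Section 2 contains the statements. The velocity estimate is established in Section 3. Uniqueness is proved in Section 4 and nonuniqueness in Section 5.

\section{Main results}

We write $\|\cdot\|_{q,G}$ for the norm of $L^q(G)$, and omit $G$ when it is the whole domain under consideration. The space $C^\infty_{0,\sigma}(G)$ consists of the smooth solenoidal fields with compact support in $G$. The disc and the circle of radius $r$ about the origin are $B_r$ and $S_r$, and $\bar v(r)$ is the mean of $v$ over $S_r$. Polar coordinates are $(r,\theta)$, with unit vectors $e_r,e_\theta$. We put $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl u=\partial_1u_2-\partial_2u_1$ and $a\wedge b=a_1b_2-a_2b_1$. If $\Omega=\R^2$, all terms and conditions involving $\partial\Omega$ are omitted.

\begin{definition}
Let $f\in L^{6/5}(\Omega)$ and $u_*\in H^{1/2}(\partial\Omega)$. A solenoidal field $u\in H^1_{\rm loc}(\overline\Omega)$ with trace $u_*$ is a \emph{$D$-solution} of \eqref{NS} if $\nabla u\in L^2(\Omega)$, $\bar u(r)\to u_\infty$ as $r\to\infty$, and
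\[
\int_\Omega\bigl(\nabla u:\nabla\varphi+(u\cdot\nabla u)\cdot\varphi\bigr)\,dx=\int_\Omega f\cdot\varphi\,dx
\quad\text{for all }\varphi\in C^\infty_{0,\sigma}(\Omega).
\]
\end{definition}

\begin{remark}
By Proposition \ref{velocity} and scaling, a $D$-solution converges to $u_\infty$ uniformly. The usual interpretations of the last condition in \eqref{NS} therefore give the same class.
\end{remark}

Our first result is the uniqueness theorem.

\begin{theorem}\label{unique}
For every $\Lambda>0$ there is $\delta=\delta(\Omega,\Lambda)>0$ with the following property. If $0<\lambda\le\Lambda$, $u_*\in H^{1/2}(\partial\Omega)$, $f\in L^1(\Omega)\cap L^{6/5}(\Omega)$ and
\begin{equation}\label{small}
\frac{\|u_*-u_\infty\|_{H^{1/2}(\partial\Omega)}}{\log(2+1/\lambda)}+\|f\|_1\le\delta\lambda,
\end{equation}
then \eqref{NS} has exactly one $D$-solution. If $\Omega=\R^2$, then $\delta$ is an absolute constant and every $\lambda>0$ is allowed.
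\end{theorem}

\begin{remark}
The norm $\|f\|_{6/5}$ is only required to be finite. Accordingly, the Dirichlet integral of the solution need not be small.
\end{remark}

The second result shows that the role of $L^1$ is essential.

\begin{theorem}\label{many}
Let $\lambda$ and $u_*$ satisfy the assumptions of Theorem \ref{unique} with $f=0$. Let $1<q\le6/5$, $\tau>0$ and $N\in\{1,2,\dots,\infty\}$. Then there is a smooth force $f$ with
\[
\|f\|_q+\|f\|_\infty\le\tau
\]
for which \eqref{NS} has at least $N+1$ distinct $D$-solutions. If $N<\infty$, one can take $f\in C_0^\infty(\Omega)$ with $\|f\|_1\le C_*N\lambda$, where $C_*$ is an absolute constant.
\end{theorem}

For $u_*=0$ the first term in \eqref{small} is $o(\lambda)$ as $\lambda\to0$. This gives the following statement for a body at rest. Its case $f=0$ is the theorem of \cite{KR1}, which our proof does not use.

\begin{corollary}
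Let $u_*=0$. There are $\lambda_0,\delta_0>0$, depending only on $\Omega$, such that for $0<\lambda\le\lambda_0$ every $f\in L^{6/5}(\Omega)$ with $\|f\|_1\le\delta_0\lambda$ generates exactly one $D$-solution, while some $f\in C_0^\infty(\Omega)$ with $\|f\|_1\le C_*\lambda$ generates at least two.
\end{corollary}

\section{Velocity estimate}

This section concerns weak solutions of
\begin{equation}\label{NSg}
-\Delta u+u\cdot\nabla u+\nabla p=g,\qquad\dv u=0.
\end{equation}
We impose no condition on the flux, and all constants are absolute. Our aim is the following bound.

\begin{proposition}\label{velocity}
Let $u$ solve \eqref{NSg} in $\{|x|>1\}$ with $\nabla u\in L^2$ and $g\in L^{6/5}$. Suppose that $\bar u(r)\to Ue_1$ as $r\to\infty$, where $U\ge2$. Then for $|x|\ge4$,
\[
|u(x)-Ue_1|\le C\bigl(\|\nabla u\|_{2,\{|y|>|x|/2\}}+\|g\|_{6/5,\{|y|>|x|/2\}}\bigr).
\]
\end{proposition}

We begin with the interior estimate for the Stokes system.

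\begin{lemma}[{\cite[Section IV.4]{G}}]\label{stokes}
Let $B$ be a disc and $2B$ its concentric double. If $u\in H^1(2B)$ is solenoidal and $-\Delta u+\nabla p=F\in L^{6/5}(2B)$, then
\[
\|\nabla^2u\|_{6/5,B}+\|\nabla p\|_{6/5,B}\le C\bigl(\|F\|_{6/5,2B}+\|\nabla u\|_{2,2B}\bigr),
\]
where $C$ depends only on the radius of $B$.
\end{lemma}

In particular, the solutions of \eqref{NSg} considered here belong to $W^{2,6/5}_{\rm loc}$ and are continuous. The next observation goes back to Gilbarg and Weinberger \cite{GW}.

\begin{lemma}\label{means}
If $u\in H^1$ is solenoidal in an annulus about the origin, then for almost every $r$,
\[
\bigl|\overline{(u\cdot\nabla u)\cdot e_r}\bigr|
+\bigl|\overline{(u\cdot\nabla u)\cdot e_\theta}-\bar u\wedge\bar u'\bigr|
\le2r\,\overline{|\nabla u|^2}.
\]
\end{lemma}

\begin{proof}
Since $\dv u=0$, we have
\begin{equation}\label{conv}
u\cdot\nabla u=u_1\nabla^\perp u_2-u_2\nabla^\perp u_1 .
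\end{equation}
The two quantities to be estimated are thus the means of $-r^{-1}(u-\bar u)\wedge\partial_\theta u$ and $(u-\bar u)\wedge\partial_ru$. Apply Wirtinger's inequality.
\end{proof}

The central step is an estimate in an annulus which does not depend on the ratio of the radii.

\begin{lemma}\label{annulus}
There are $\kappa_0,C_0>0$ with the following property. Let $\mu\ge1$ and $1/\mu\le r_1<r_2$, and let $u$ solve \eqref{NSg} in $A=\{r_1/2<|x|<2r_2\}$. If
\[
\kappa:=\|\nabla u\|_{2,A}+\|g\|_{6/5,A}\le\kappa_0\mu,
\qquad \mu\le|\bar u|\le4\mu\ \text{ on }[r_1,r_2],
\]
then $|\bar u(r_2)-\bar u(r_1)|\le C_0\kappa$.
\end{lemma}

\begin{proof}
Passing to $\mu^{-1}u(x/\mu)$ multiplies the two terms of $\kappa$ by $\mu^{-1}$ and $\mu^{-4/3}$. We may therefore assume $\mu=1$. For $r\in[r_1,r_2]$ put $A_r=\{r/2<|x|<2r\}$. The trace and Sobolev--Poincar\'e inequalities give, for $q\le6$,
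\begin{equation}\label{dyadic}
\sup_{r/2<\rho<2r}|\bar u(\rho)-\bar u(r)|\le C\kappa,\qquad
\|u-\bar u(r)\|_{q,A_r}\le C\kappa r^{2/q}.
\end{equation}
Hence we may also assume $r_2\ge4r_1$. Let $\vartheta(r)$ be a continuous argument of $\bar u(r)$, and set
\[
\omega=\curl u,\qquad\Phi=p+\tfrac12|u|^2,\qquad
\ell(\rho)=\int_{S_\rho}(|\nabla u|+|\nabla p|)\,ds.
\]

\emph{Step 1. Choice of circles.}
Let $\kappa_r=\|\nabla u\|_{2,A_r}+\|g\|_{6/5,A_r}$. Cover $\{r\le|x|\le3r/2\}$ by $O(r^2)$ discs of radius $1/8$ whose doubles lie in $A_r$ and have bounded overlap. Apply Lemma \ref{stokes} on each disc with $F=g-u\cdot\nabla u$. Summation and H\"older's inequality yield
\[
\int_r^{3r/2}\ell\,d\rho
\le C\bigl(r+r^{1/3}\|u\|_{3,A_r}\bigr)\|\nabla u\|_{2,A_r}+Cr^{1/3}\|g\|_{6/5,A_r}
\le Cr\kappa_r .
\]
The sum of $\kappa_r^2$ over dyadic radii is at most $C\kappa^2$. Consequently, every interval $[r,2^nr]\subset[r_1,r_2]$ with $n\ge1$ contains a set of positive measure on which
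\begin{equation}\label{good}
\ell(\rho)\le C\kappa n^{-1/2}.
\end{equation}
For almost all such $\rho$, the oscillations of $u$, $p$ and $\Phi$ on $S_\rho$ are at most $C\ell(\rho)$. We call these radii good.

\emph{Step 2. Transport along a stream tube.}
Let $r<R\le16r^{3/2}$ be good radii. We claim that
\begin{equation}\label{transport}
|\bar\Phi(R)-\bar\Phi(r)|\le C\bigl(\ell(r)+\ell(R)+\kappa r^{-1/2}\bigr).
\end{equation}
The region
\[
\Sigma=\{(\rho,\theta):\ r\le\rho\le R,\ |\theta-\vartheta(\rho)|\le\pi/3\}
\]
is simply connected. Write $u=\nabla^\perp\psi$ there, with $\psi(r,\vartheta(r))=0$.

Fix $\rho\in[r,R]$. If $\kappa_0$ is small, then by \eqref{dyadic} the connected set $\Sigma\cap A_\rho$ lies in the half annulus $A_\rho\cap\{|\theta-\vartheta(\rho)|<\pi/2\}$. Morrey's inequality on this half annulus and \eqref{dyadic} with $q=4$ show that
\[
\psi(x)+|\bar u(\rho)|\,|x|\sin(\theta-\vartheta(\rho))
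\]
has oscillation at most $C\kappa\rho$ on $\Sigma\cap A_\rho$. Summing over $\rho,\rho/2,\rho/4,\dots$, we obtain $|\psi(\rho,\vartheta(\rho))|\le C\kappa\rho$, and therefore
\[
\mp\psi(\rho,\vartheta(\rho)\pm\pi/3)\ge(\sqrt3/2-C\kappa)\rho\ge3r/4 .
\]

Choose a smooth $\eta\ge0$ supported in $[-r/2,r/2]$ with $\int\eta=1$, $\eta\le C/r$ and $|\eta'|\le C/r^2$. Then $\eta(\psi)$ vanishes near the lateral sides of $\Sigma$. On its two circular sides we have
\[
-\rho^{-1}\partial_\theta\psi=u\cdot e_r\ge\tfrac12-C\kappa>0 .
\]
Thus $\eta(\psi)\,u\cdot e_r\,ds$ is a probability measure on each of them.

Multiplication of \eqref{NSg} by $u$ gives $u\cdot\nabla\Phi-\nabla\omega\cdot\nabla\psi=g\cdot u$. Since $\Delta\psi=\omega$, it follows that
\[
\dv\bigl[\eta(\psi)(\Phi u-\omega\nabla\psi)\bigr]
=\eta(\psi)(g\cdot u-\omega^2)-\eta'(\psi)\,\omega|u|^2 .
\]
We integrate this identity over $\Sigma$. The radial flux through the side of radius $\rho\in\{r,R\}$ equals $\bar\Phi(\rho)+O(\ell(\rho))$. By \eqref{dyadic}, $\|u\|_{q,\Sigma}\le CR^{2/q}$ for $q=4,6$. The integral of the right-hand side is therefore bounded in absolute value by
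\[
Cr^{-1}(\kappa R^{1/3}+\kappa^2)+Cr^{-2}\kappa R\le C\kappa r^{-1/2}.
\]
This proves \eqref{transport}.

\emph{Step 3. Summation.}
Put $n_0=0$, $n_{k+1}=n_k+1+\lfloor n_k/5\rfloor$ and $I_k=(2^{n_k}r_1,2^{n_{k+1}}r_1)$. Then
\[
n_{k+1}-n_k\ge c(6/5)^k,\qquad n_{k+2}\le\tfrac32n_k+3 .
\]
Let $K$ be the last index with $I_K\subset[r_1,r_2/2]$. Using \eqref{good}, choose good radii $\rho_k\in I_k$ with $\ell(\rho_k)\le C\kappa(5/6)^{k/2}$ for $k\le K$, and a good radius $\rho_{K+1}\in(r_2/2,r_2)$. We have $\rho_{k+1}\le16\rho_k^{3/2}$ for all $k\le K$. Summing \eqref{transport} gives
\begin{equation}\label{Phi}
|\bar\Phi(\rho_{K+1})-\bar\Phi(\rho_0)|\le C\kappa .
\end{equation}

\emph{Step 4. Modulus and direction.}
Here we follow \cite{GW}. Averaging the polar components of \eqref{NSg}, we find
\[
\bar p'=\overline{(g-u\cdot\nabla u)\cdot e_r},\qquad
\bar\omega'=\overline{(u\cdot\nabla u-g)\cdot e_\theta}.
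\]
Since $|x|^{-1}\in L^6(\{|x|>1\})$ and $\bar u\wedge\bar u'=|\bar u|^2\vartheta'$, Lemma \ref{means} implies
\begin{equation}\label{GWint}
\int_{r_1}^{r_2}\Bigl(|\bar p'|+\bigl|\,|\bar u|^2\vartheta'-\bar\omega'\bigr|\Bigr)dr\le C\kappa .
\end{equation}
At good radii $\overline{|u|^2}=|\bar u|^2+O(\kappa^2)$. By \eqref{Phi} and \eqref{GWint}, the values of $|\bar u|$ at $\rho_0$ and $\rho_{K+1}$ differ by at most $C\kappa$. Integration by parts gives
\[
\Bigl|\int_{\rho_0}^{\rho_{K+1}}\frac{\bar\omega'}{|\bar u|^2}\,dr\Bigr|
\le C\ell(\rho_0)+C\ell(\rho_{K+1})+C\int_{r_1}^{r_2}|\bar\omega||\bar u'|\,dr\le C\kappa ,
\]
so the same is true of $\vartheta$. Finally, \eqref{dyadic} allows us to replace $\rho_0,\rho_{K+1}$ by $r_1,r_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{velocity}]
Let $\kappa$ be the sum of the two norms in the statement, and put $\mu=\max\{U/2,M\kappa\}$ with a large absolute constant $M$. Consider concentric circles with radii in $[r_1,r_2]$, where $r_1\ge1/\mu$ and the annulus of Lemma \ref{annulus} lies in $\{|y|>|x|/2\}$. Apply that lemma on the subintervals where $\mu\le|\bar u|\le4\mu$. By continuity we obtain
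\begin{align}
|\bar u(r_2)|\le3\mu\ &\Longrightarrow\ |\bar u(r_1)|\le\max\{|\bar u(r_2)|,\mu\}+C_0\kappa,\label{imp1}\\
\tfrac32\mu\le|\bar u(r_2)|\le3\mu\ &\Longrightarrow\ |\bar u(r_1)-\bar u(r_2)|\le C_0\kappa.\label{imp2}
\end{align}

We pass from infinity to $x$ in four steps.
\begin{enumerate}
\item Use circles about the origin to reach $S_{|x|}$.
\item Pass to the circle of radius $|x|/4$ about $x$. By the trace and Poincar\'e inequalities, the mean changes by at most $C\kappa$.
\item Use circles about $x$ to reach the radius $1/\mu$.
\item Pass to the value $u(x)$. If the last mean has modulus at most $3\mu$, then the rescaled Lemma \ref{stokes} and the embedding $W^{2,6/5}\subset L^\infty$ show that it differs from $u(x)$ by at most $C\kappa$.
\end{enumerate}
If $\mu=U/2$ and $M$ is large, then \eqref{imp2} applies in the first and third steps, and $|u(x)-Ue_1|\le C\kappa$. If $\mu=M\kappa$, then \eqref{imp1} gives $|u(x)|\le2\mu+C\kappa\le3\mu$, and hence $|u(x)-Ue_1|\le5M\kappa$.
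\end{proof}

\section{Proof of Theorem \ref{unique}}

We first normalize the problem. If $\Omega\ne\R^2$, a fixed translation and dilation allow us to assume that $0\notin\overline\Omega$ and $\R^2\setminus\Omega\subset B_1$. Put $U=\max\{2,8\Lambda\}$ and $\ep=\lambda/U\le1/8$. If $\Omega=\R^2$, put $U=2$ and $\ep=\lambda/2$.

Replace $u$ by $\ep^{-1}u(x/\ep)$ and $f$ by $\ep^{-3}f(x/\ep)$. The domain becomes $\Omega_\ep=\ep\Omega$, and the limit becomes $Ue_1$. Write the new boundary velocity as $Ue_1+b$, and let $\|b\|_*=\|b(\ep\,\cdot)\|_{H^{1/2}(\partial\Omega)}$. After multiplying $\delta$ by a constant, we may write \eqref{small} as
\begin{equation}\label{small2}
\frac{\|b\|_*}{\log(1/\ep)}+\|f\|_1\le\delta\le1 .
\end{equation}
From now on constants may depend on $\Omega$ and $U$, but not on $\ep$. We fix $\zeta\in C_0^\infty(B_3)$ with $\zeta=1$ on $B_2$.

We use the following known result for the Oseen system
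\begin{equation}\label{oseen}
-\Delta w+U\partial_1w+\nabla p=g,\qquad\dv w=0 .
\end{equation}

\begin{lemma}[{\cite[Theorems VII.4.1 and VII.7.1]{G}}]\label{galdi}
Let $G$ be $\R^2$ or an exterior domain of class $C^2$. For $g\in L^{6/5}(G)$ there is a solution of \eqref{oseen} in $G$ which vanishes on $\partial G$ and satisfies
\[
\|\nabla^2w\|_{6/5}+\|\partial_1w\|_{6/5}+\|\nabla w\|_2+\|w\|_6+\|w_2\|_3\le C(G,U)\|g\|_{6/5}.
\]
\end{lemma}

By the local Sobolev inequality, the left-hand side also controls $\|w\|_\infty$, and $w\to0$ at infinity.

Let $Y$ be the Banach space of solenoidal fields on $\R^2$ which are continuous on $\{|x|\ge4\}$, tend to zero at infinity, and have finite norm
\[
\|w\|_Y=m(w)+\|\partial_1w\|_{6/5}+\|w\|_6+\|w_2\|_3,
\qquad m(w)=\|\nabla w\|_2+\sup_{|x|\ge4}|w|.
\]
Let $Y_\ep$ be the subspace of fields vanishing outside $\Omega_\ep$. Note that $\|w\|_{6,B_4}\le Cm(w)$. Writing $v\cdot\nabla w=v_1\partial_1w+v_2\partial_2w$, we obtain from H\"older's inequality
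\begin{equation}\label{bilinear}
\|v\cdot\nabla w\|_{6/5}\le C\bigl(m(v)\|w\|_Y+\|v\|_Y\,m(w)\bigr).
\end{equation}
The first task is to make the linear estimate uniform in $\ep$.

\begin{lemma}\label{linear}
{\rm(i)} Let $w$ be solenoidal in $\R^2$, with $\nabla w\in L^2$ and $w\to0$ at infinity. If $w$ solves \eqref{oseen} in $\{|x|>1\}$ with $g\in L^{6/5}$, then $w\in Y$ and $\|w\|_Y\le C(\|\nabla w\|_2+\|g\|_{6/5})$.

{\rm(ii)} For $g\in L^{6/5}(\Omega_\ep)$ the system \eqref{oseen} in $\Omega_\ep$ has a unique solution $w=\mathcal Sg\in Y_\ep$. It satisfies
\begin{equation}\label{energy}
\|\nabla w\|_2^2=\int g\cdot w\,dx,\qquad\|w\|_Y\le C\|g\|_{6/5}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $w=\nabla^\perp\varphi$. Choose an affine function $l$ with $\|\varphi-l\|_{H^2(B_4)}\le C\|\nabla w\|_2$, and put $z=\nabla^\perp(\zeta(\varphi-l))$. Then $\|z\|_Y\le C\|\nabla w\|_2$. The field $w-z$ is constant in $B_2$ and equals $w$ outside $B_3$.

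Normalize $p$ to have mean zero on $B_3\setminus B_2$. By Lemma \ref{stokes} on this annulus, the pair $(w-z,(1-\zeta)p)$ solves \eqref{oseen} in $\R^2$ with a force of $L^{6/5}$ norm at most $C(\|\nabla w\|_2+\|g\|_{6/5})$. The field $w-z$ coincides with the solution given by Lemma \ref{galdi}. Indeed, the curl of their difference lies in $L^2$ and is annihilated by $-\Delta+U\partial_1$, so it vanishes by the Fourier transform. The difference is then harmonic and tends to zero. This proves (i).

(ii) Existence follows from Lemma \ref{galdi}. Let $w\in Y_\ep$ be any solution. Multiply it by $\zeta(x/R)$, correct the divergence on $B_{3R}\setminus B_{2R}$ by the Bogovskii operator, and approximate in $H^1$. Since $w\in L^6$, this yields $w_n\in C^\infty_{0,\sigma}(\Omega_\ep)$ with $w_n\to w$ in $L^6$ and $\nabla w_n\to\nabla w$ in $L^2$. Hence $w$ is an admissible test function.

On almost every horizontal line we have $w\in L^6$ and $\partial_1|w|^2\in L^1$, so $\int\partial_1w\cdot w\,dx=0$. This proves the identity in \eqref{energy}. Together with (i), it gives
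\[
\|w\|_Y\le C\|g\|_{6/5}^{1/2}\|w\|_Y^{1/2}+C\|g\|_{6/5},
\]
which implies the estimate and uniqueness.
\end{proof}

Next we show that an arbitrary $D$-solution has the summability required in $Y$. For flows without force near infinity, results of this kind are due to Sazonov \cite{S}; see also \cite[Chapter XII]{G}. Our proof uses von Mises coordinates and the elliptic equation for the flow angle. Compare \cite{HN,Z} for related uses of these devices.

\begin{lemma}\label{summable}
Let $w$ be solenoidal in $\R^2$, with $\nabla w\in L^2$ and $w\to0$ at infinity. If $u=Ue_1+w$ solves \eqref{NSg} in $\{|x|>1\}$ with $g\in L^{6/5}$, then $w\in Y$.
\end{lemma}

\begin{proof}
Let $Z=L^2(\R^2)+L^{6/5}(\R^2)$. We shall twice use the following fact. Suppose that $\nabla\phi\in Z$ and
\begin{equation}\label{meyers}
-\dv(\mathcal A\nabla\phi)+\beta\partial_1\phi=\dv G\quad\text{in }\R^2,\qquad G\in L^{6/5},
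\end{equation}
where $\beta\in\{0,U\}$ and $\|\mathcal A-I\|_\infty$ is sufficiently small. Then $\nabla\phi\in L^{6/5}$.

Indeed, the operator $\mathcal M$ with symbol $-\xi\otimes\xi/(|\xi|^2+i\beta\xi_1)$ is bounded on $L^q$ for $1<q<\infty$ by Lizorkin's theorem, see \cite[Section VII.4]{G}. The Fourier transform of \eqref{meyers} gives $(I-\mathcal M(\mathcal A-I))\nabla\phi=\mathcal MG$. The Neumann series for the inverse converges on both $Z$ and $L^{6/5}$, which proves the fact.

By Lemma \ref{linear}(i), it suffices to show that $w\cdot\nabla w\in L^{6/5}$ near infinity. Write $w=\nabla^\perp\varphi$, so that $\varphi=o(|x|)$. Replace $\varphi$ and $p$ by their products with $1-\zeta(x/R)$, for large $R$. We may then assume that \eqref{NSg} holds in $\R^2$ with a new force $g\in L^{6/5}$, and that $\|w\|_\infty$ is as small as we wish.

The vorticity $\omega\in L^2$ satisfies $\Delta\omega=\curl(u\cdot\nabla u-g)$, so $\nabla\omega\in Z$. The map
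\[
\Xi(x)=(x_1,\ x_2-\varphi(x)/U)
\]
is a $C^1$-diffeomorphism of the plane whose differential is uniformly close to $I$. Moreover, $\det D\Xi=u_1/U$ and $(u\cdot\nabla)\Xi=u_1e_1$. Change variables in the weak form of $-\Delta\omega+u\cdot\nabla\omega=\curl g$. We find that $\omega\circ\Xi^{-1}$ satisfies \eqref{meyers} with $\beta=U$. Hence $\nabla\omega\in L^{6/5}$.

Now let $\alpha=\arctan(u_2/u_1)$, so that $\nabla\alpha\in L^2$. By \eqref{conv}, $u\cdot\nabla u=|u|^2\nabla^\perp\alpha$, and therefore
\[
\dv(|u|^2\nabla\alpha)=\Delta\omega+\curl g .
\]
After division by $U^2$ this has the form \eqref{meyers} with $\beta=0$. Thus $\nabla\alpha\in L^{6/5}$ and $u\cdot\nabla u\in L^{6/5}$. Since $\alpha\to0$ at infinity, Sobolev's inequality gives $\alpha\in L^3$, and hence $w_2\in L^3$. Finally,
\[
u_1\partial_1w=u\cdot\nabla u-w_2\partial_2w\in L^{6/5}.
\]
Both terms of $w\cdot\nabla w$ therefore belong to $L^{6/5}$.
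\end{proof}

Under \eqref{small2} the Dirichlet integral of a solution may be large. The next lemma isolates the part responsible for this. Put $\sigma=x/|x|^2$.

\begin{lemma}\label{lift}
Assume \eqref{small2}. There is a solenoidal field $h=h_0+Q\sigma$ in $\Omega_\ep$, with $Q\in\R$, such that $\nabla h\in L^2$, $h=b$ on $\partial\Omega_\ep$, and $h$ is continuous on $\{|x|\ge4\}$ and tends to zero at infinity. It satisfies $-\Delta h+\nabla\pi=f-f_0$ for some $\pi$ and $f_0$, and
\begin{gather}
\|f_0\|_1+\|f_0\|_{6/5}+\|\nabla h_0\|_1+\|\nabla h_0\|_{3/2}+|Q|\le C\delta,\label{h1}\\
\|\nabla h\|_{6/5}+\|\nabla h\|_{3/2}+\|h\|_3+\|h\|_6\le C\delta.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. The force away from the body.}
Let $f'=f\mathbf 1_{\{|x|>1/2\}}$, or $f'=f$ if $\Omega=\R^2$. Let $\Gamma$ be the product of $(8\pi)^{-1}|x|^2\log|x|$ with a cutoff which is supported in $B_{1/4}$ and equals $1$ near the origin. Then $\Delta^2\Gamma$ is the Dirac mass minus a function $\chi\in C_0^\infty$. Put
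\[
h'=-\nabla^\perp\curl(\Gamma*f').
\]
Taking the curl shows that $-\Delta h'$ and $f'-\chi*f'$ differ by a gradient. Since $\nabla^3\Gamma\in L^1\cap L^{3/2}$, Young's inequality gives
\[
\|\nabla h'\|_1+\|\nabla h'\|_{3/2}+\|\chi*f'\|_1+\|\chi*f'\|_{6/5}\le C\|f\|_1 .
\]
From $f\in L^{6/5}$ we also get $\nabla h'\in L^2$. As $\nabla^2\Gamma\in L^6$, the field $h'$ is continuous and tends to zero. If $\Omega=\R^2$, we take $h=h'$, and \eqref{h2} follows from Sobolev's inequality. Otherwise $h'=0$ in $B_{1/4}$, and we continue as follows.

\emph{Step 2. A dual estimate.}
Put $D=\Omega_\ep\cap B_1$ and $L=\log(1/\ep)$. Let $F\in C_0^\infty(D)$ be a matrix field with $\|F\|_3\le1$. Let $z\in H^1_0(D)$ be the solenoidal field satisfying $\int\nabla z:\nabla\varphi=\int F:\nabla\varphi$ for all solenoidal $\varphi\in H^1_0(D)$. We claim that
\begin{equation}\label{dual}
\|z\|_{\infty,D}\le C,\qquad\|\nabla z\|_{2,D\cap B_{2\ep}}\le C/L .
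\end{equation}

Let $z^0$ solve the same problem in $B_1$. The $W^{1,3}$ estimate for the Stokes system \cite[Section IV.6]{G} gives $\|z^0\|_{W^{1,3}(B_1)}\le C$. Thus $z^0$ is bounded, and with $a=z^0(0)$ we have
\begin{equation}\label{z0}
\|z^0(\ep\,\cdot)-a\|_{W^{1,3}(B_4)}\le C\ep^{1/3}.
\end{equation}
There is a solution $Z_a$ of the homogeneous Stokes system in $\Omega$, linear in $a$ and vanishing on $\partial\Omega$, with
\[
Z_a=a\log|x|+O(1),\qquad\nabla Z_a=O(|x|^{-1})\qquad(|x|\to\infty).
\]
It is the Stokeslet $a\log|x|-(a\cdot e_r)e_r$ minus the bounded exterior Stokes flow with the same boundary values, see \cite[Chapter V]{G}. The field $z^1=-a+L^{-1}Z_a(x/\ep)$ satisfies both bounds in \eqref{dual}, and so does $z^0$.

The remainder $z^2=z-z^0-z^1$ solves the homogeneous Stokes system in $D$. It equals $a-z^0$ on $\partial\Omega_\ep$, and its values on $S_1$ have $C^1$ norm at most $C/L$. Both sets of boundary values have zero flux. Extend them solenoidally near the respective boundaries. The Dirichlet principle and \eqref{z0} then give
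\[
\|\nabla z^2\|_{2,D}\le C(\ep^{1/3}+1/L)\le C/L .
\]
It follows that $|\overline{z^2}(r)|\le C/L+C\sqrt L\,\|\nabla z^2\|_{2,D}\le C$ for $2\ep\le r\le1$. Apply the local $W^{1,3}$ estimates, after rescaling, near $\partial\Omega_\ep$, on dyadic annuli and near $S_1$. They give $\|z^2\|_{\infty,D}\le C$, which proves \eqref{dual}.

\emph{Step 3. The remaining data.}
Choose $Q$ so that $b-Q\sigma$ has zero total flux through $\partial\Omega_\ep$. Then
\[
|Q|\le C\ep\|b\|_*,\qquad
\|Q\nabla\sigma\|_{6/5,\Omega_\ep}+\|Q\nabla\sigma\|_{3/2,\Omega_\ep}\le C\ep^{1/3}\|b\|_*\le C\delta .
\]
By scaling, $b-Q\sigma$ has a solenoidal extension $E$ to $D$ which is supported in $\overline{B_{2\ep}}$ and satisfies $\|\nabla E\|_2\le C\|b\|_*$.

Let $H\in H^1(D)$ solve the Stokes system with force $f-f'$ and $H-E\in H^1_0(D)$. With $F$ and $z$ as in Step 2,
\[
\int_DF:\nabla H\,dx=\int_D(F-\nabla z):\nabla E\,dx+\int_D(f-f')\cdot z\,dx .
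\]
Since $\|F\|_{2,B_{2\ep}}\le C\ep^{1/3}$, we conclude from \eqref{dual} and \eqref{small2} that $\|\nabla H\|_{3/2,D}\le C\delta$.

In $\{1/2<|x|<1\}$ the field $H$ solves the homogeneous Stokes system and has a stream function, which we normalize to have mean zero. Cut off this stream function and the normalized pressure between the radii $2/3$ and $5/6$. We obtain a solenoidal field $h''$ which equals $H$ in $D\cap B_{2/3}$ and vanishes outside $B_1$. By the interior estimates, the additional force produced by the cutoff is bounded by $C\delta$.

Now $h_0=h'+h''$ satisfies \eqref{h1}, and the gradient bounds in \eqref{h2} follow. For $q=6/5$ and $q=3/2$, a field on $\Omega_\ep$ extends to $\R^2$ with the $L^q$ norm of its gradient increased by at most a constant factor. By scaling, this factor is independent of $\ep$. Sobolev's inequality gives the other two bounds in \eqref{h2}.
\end{proof}

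\begin{proof}[Proof of Theorem \ref{unique}]
Let $h$ be given by Lemma \ref{lift}. By \eqref{h2} and H\"older's inequality,
\begin{equation}\label{hw}
\|h\cdot\nabla w\|_{6/5}+\|w\cdot\nabla h\|_{6/5}\le C\delta\,m(w),\qquad
\|h\cdot\nabla h\|_1+\|h\cdot\nabla h\|_{6/5}\le C\delta^2 .
\end{equation}
Consider the map
\[
\mathcal Tw=\mathcal S\bigl(f_0-U\partial_1h-(h+w)\cdot\nabla(h+w)\bigr)
\]
on $Y_\ep$. By \eqref{bilinear}, \eqref{energy} and \eqref{hw}, there is $\varrho\in(0,1/4]$ such that, for all sufficiently small $\delta$, the map $\mathcal T$ has Lipschitz constant at most $1/2$ on $\{\|w\|_Y\le\varrho\}$ and $\|\mathcal T0\|_Y\le\varrho/4$. It therefore has exactly one fixed point $w$ in this ball, and $Ue_1+h+w$ is a $D$-solution.

Now let $u$ be an arbitrary $D$-solution. Put $w=u-Ue_1-h$, extended by zero, and $v=Ue_1+w$. We shall show that $w$ is this fixed point.

Proposition \ref{velocity}, applied to $u$, shows that $w\to0$ at infinity and that $m:=m(w)$ is finite. The field $v$ solves \eqref{NSg} in $\Omega_\ep$ with the force
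\[
g=f_0-v\cdot\nabla h-h\cdot\nabla h-h\cdot\nabla w,
\qquad\|g\|_{6/5}\le C\delta(1+m).
\]
Lemma \ref{summable} gives $w\in Y_\ep$. Hence $w=\mathcal S(g-w\cdot\nabla w)=\mathcal Tw$. Proposition \ref{velocity}, now applied to $v$, gives $m\le C\|\nabla w\|_2+C\delta(1+m)$. For small $\delta$ we deduce
\begin{equation}\label{m}
m\le C\|\nabla w\|_2+C\delta .
\end{equation}

We next estimate the energy. With $a=h+w$ we have
\begin{equation}\label{cancel}
\int(a\cdot\nabla w)\cdot w\,dx=0 .
\end{equation}
To see this, insert a product of cutoffs at the scales $|x_1|\sim R^2$ and $|x_2|\sim R$, and integrate by parts. The resulting integral is bounded by
\[
C\bigl(R^{-1/2}\|a\|_6+\|a_2\|_{3,\{|x_2|>R\}}\bigr)\|w\|_6^2,
\]
which tends to zero. From \eqref{energy} and \eqref{cancel} we obtain
\[
\|\nabla w\|_2^2=\int G\cdot w\,dx-Q\int(v\cdot\nabla\sigma)\cdot w\,dx,
\qquad G=f_0-v\cdot\nabla h_0-h\cdot\nabla h .
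\]
By \eqref{h1} and \eqref{hw}, $\|G\|_1+\|G\|_{6/5}\le C\delta(1+m)$. Splitting the first integral at $|x|=4$, we see that it is at most $C\delta(1+m)m$.

For the flux term we use Lemma \ref{means}, in the spirit of \cite{R}. Since $w$ vanishes near the origin and tends to zero at infinity,
\[
\Bigl|\int(v\cdot\nabla\sigma)\cdot w\,dx\Bigr|
=\lim_{R\to\infty}\Bigl|\int_{B_R}\frac{(v\cdot\nabla v)\cdot e_r}{|x|}\,dx\Bigr|
\le2\|\nabla w\|_2^2 .
\]
This term is absent if $\Omega=\R^2$. In either case $\|\nabla w\|_2^2\le C\delta(m+m^2)$. Combining this with \eqref{m}, we find
\[
m^2\le C\delta(m+m^2)+C\delta^2,
\]
and hence $m\le C\delta$ when $\delta$ is small. Finally, \eqref{energy} and \eqref{bilinear} give
\[
\|w\|_Y\le C\delta+C\delta\|w\|_Y .
\]
Since $\|w\|_Y$ is finite, we conclude that $\|w\|_Y\le C\delta\le\varrho$ for small $\delta$. Thus $w$ is the fixed point found above.
\end{proof}

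\section{Proof of Theorem \ref{many}}

We keep the normalization of Section 4. Since $\tau$ is arbitrary, it suffices to prove the theorem for the rescaled problem, with $U$ in place of $\lambda$.

Let $h$ be given by Lemma \ref{lift} for the zero force. If $\|f\|_{6/5}\le\tau_0$ with $\tau_0$ small, then $w\mapsto\mathcal Tw+\mathcal Sf$ is a contraction of $\{\|w\|_Y\le\varrho\}$. Denote its fixed point by $w_f$, and put $\mathcal W(f)=h+w_f$. Then $Ue_1+\mathcal W(f)$ is a $D$-solution with force $f$, and
\begin{equation}\label{W}
\|\mathcal W(f)-\mathcal W(\tilde f)\|_Y\le C_1\|f-\tilde f\|_{6/5},\qquad
\sup_{|x|\ge4}|\mathcal W(f)|\le\tfrac12 .
\end{equation}
For the second bound we used that $h=Q\sigma$ outside $B_1$, and took $\delta$ so small that $|Q|\le1$. The other solutions are built from the Lamb--Chaplygin dipole \cite[\S165]{La}.

\begin{lemma}\label{dipole}
For all large $R$ there are $V\in C^\infty_{0,\sigma}(\R^2)$ and $P\in C_0^\infty(\R^2)$ such that $|V(0)|>U$ and the field
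\[
F=-\Delta V+(Ue_1+V)\cdot\nabla V+\nabla P
\]
satisfies $\|F\|_s\le C_2UR^{2/s-2}$ for $1\le s\le\infty$, where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $k$ be the first positive zero of the Bessel function $J_1$, and set
\[
\Psi=-\frac{2J_1(kr)}{kJ_0(k)}\sin\theta\quad(r\le1),\qquad
\Psi=-\Bigl(r-\frac1r\Bigr)\sin\theta\quad(r\ge1).
\]
Then $\Psi\in C^{2,1}$, with $\Delta\Psi=-k^2\Psi$ in $B_1$ and $\Delta\Psi=0$ outside. Hence $\nabla^\perp\Psi$ is a stationary Euler flow. Its pressure $\Pi$ is of class $C^1$ and equals $(1-|\nabla\Psi|^2)/2$ outside $B_1$. Moreover, $\nabla^\perp\Psi(0)=e_1/J_0(k)$ with $J_0(k)<0$.

The function $\phi=\Psi+x_2$ equals $r^{-1}\sin\theta$ outside $B_1$. Put
\[
V=UR\,\nabla^\perp\bigl[\zeta(x/R^3)\phi(x/R)\bigr],\qquad P=U^2\zeta(x/R^3)\Pi(x/R).
\]
Then $|V(0)|>U$. In $B_{2R^3}$ the Euler terms cancel, so $F=-\Delta V$ there. This field is supported in $\overline{B_R}$ and bounded by an absolute constant times $UR^{-2}$. In $B_{3R^3}\setminus B_{2R^3}$ we have $|F|\le C(U)R^{-7}$, and $F=0$ farther out. This gives the stated bounds for large $R$.

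Finally, mollify $V$ and $P$ at a sufficiently small scale. The new $F$ differs from the mollification of the old one by a term which has bounded support and tends to zero uniformly. The bounds therefore persist with a larger $C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
We may assume $\tau\le\tau_0$. Write $\|e\|_\circ=\|e\|_q+\|e\|_\infty$, so that $\|e\|_{6/5}\le\|e\|_\circ$. Starting with $\tau_1=\tau/2$, we make the following choices successively for the integers $1\le n\le N$.

By Lemma \ref{dipole}, choose $V_n,P_n,F_n$, supported in a closed disc $D_n$, with $\|F_n\|_\circ\le\tau_n/2$ and $\|F_n\|_1\le C_2U$. Let $D_n'$ be the concentric disc whose radius is larger by $1$. Choose $s_n>0$ so small that every field $e$ supported in $D_n$ with Lipschitz constant at most $s_n$ satisfies $\|e\|_\circ\le\tau_n/2$ and $\|e\|_1\le U$. Let $\mathcal K_n$ be the set of all sums $F_n+e$ with such $e$. It is convex and compact in $L^{6/5}$.

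By interior regularity there is $t_n>0$ with the following property. If $Ue_1+v$ solves the unforced Navier--Stokes equation in $D_n'$ and $|v|\le t_n$ there, then
\begin{equation}\label{Kn}
F_n+V_n\cdot\nabla v+v\cdot\nabla V_n\in\mathcal K_n .
\end{equation}
None of these choices is affected by a translation. Translate the objects just chosen so that $D_n'$ lies in $\{|x|>4+n\}$, is disjoint from the preceding discs, and
\begin{equation}\label{far}
|\mathcal W(f_1+\dots+f_{n-1})|\le t_n/2\quad\text{on }D_n'\quad\text{whenever }f_j\in\mathcal K_j\ (j<n).
\end{equation}
This is possible because, by \eqref{W}, the fields in question form a compact set in the space of continuous fields on $\{|x|\ge4\}$ which vanish at infinity. Finally, put $\tau_{n+1}=\min\{\tau_n/2,\ t_n/(4C_1)\}$.

For $(f_j)\in\mathcal K:=\prod_j\mathcal K_j$ define
\[
v_n=\mathcal W\Bigl(\sum_{j\ne n}f_j\Bigr),\qquad
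\hat f_n=F_n+V_n\cdot\nabla v_n+v_n\cdot\nabla V_n .
\]
The force generating $v_n$ vanishes in $D_n'$. Since $C_1\sum_{j>n}\tau_j\le t_n/2$, it follows from \eqref{W} and \eqref{far} that $|v_n|\le t_n$ there. Hence $\hat f_n\in\mathcal K_n$ by \eqref{Kn}. The map $(f_n)\mapsto(\hat f_n)$ is continuous in the product topology, by \eqref{W} and $\sum\tau_j\le\tau$. The Schauder--Tychonoff theorem gives a fixed point $(f_n)$.

Put $f=\sum_nf_n$. Then $\|f\|_\circ\le\tau$. The force $f$ is smooth, because each $v_n$ is smooth near $D_n$. If $N<\infty$, it has compact support and $\|f\|_1\le(C_2+1)NU$. By the fixed point equation, each of the fields
\[
u_0=Ue_1+\mathcal W(f),\qquad u_n=Ue_1+v_n+V_n\quad(n\ge1)
\]
is a $D$-solution with force $f$ and the given boundary velocity. At the center of $D_n$ we have $|u_n-Ue_1|>U-1/2\ge3/2$, whereas $|u_j-Ue_1|\le1/2$ for $j\ne n$. These solutions are therefore distinct.
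\end{proof}

\end{document}
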